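# A short existence proof for three-dimensional pore pressure activated Bingham flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbatiello, Los, Málek and Souček proved that three-dimensional flows of a Bingham fluid whose yield stress depends on a pore pressure have global weak solutions under stick-slip boundary conditions. The main difficulty is to identify the limit stress, because the velocity is not an admissible space-time test function. The known proofs use truncation methods. We observe that the velocity is an admissible test function at almost every fixed time, and that the energy inequality can be differentiated at almost every time. Comparing the two resulting relations identifies the bulk law and the boundary law together. The theorem then follows from a single Galerkin limit.

## 1. The theorem and its background

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{1,1}$ domain with outer normal $\mathbf n$. Let $T>0$, $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. With the physical constants normalized as in [1], the system is
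$$
\operatorname{div}v=0,\qquad \partial_tv+v\cdot\nabla v-\operatorname{div}S+\nabla p=b,\qquad \partial_tp_f+v\cdot\nabla p_f-\Delta p_f=g+v\cdot\nabla p_s
$$
in $Q$, with $v\cdot\mathbf n=\nabla p_f\cdot\mathbf n=0$ on $\Sigma$. The constitutive laws are
$$
Dv=\frac{(|S|-\tau)^+}{|S|}\,S\ \text{ in }Q,\quad\text{where }\tau=(p_s-p_f)^+,\qquad v=\frac{(|s|-s_*)^+}{|s|}\,s\ \text{ on }\Sigma. \tag{1}
$$
Here $Dv$ is the symmetric gradient and $s$ is the tangential part of $-S\mathbf n$. The right-hand sides are zero when $S=0$ or $s=0$, respectively.

We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\partial$ for integrals of products over $\Omega$ and $\partial\Omega$, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. Set
$$
X=W^{1,2}(\Omega),\qquad W=\{w\in X^3:\ w\cdot\mathbf n=0\text{ on }\partial\Omega\},\qquad V=\{w\in W:\ \operatorname{div}w=0\}.
$$
Let $H$ be the $L^2$-closure of the smooth, compactly supported, divergence-free fields. Traces of elements of $W$ are tangential, so we need no symbol for tangential parts.

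The data satisfy
$$
s_*>0,\quad v_0\in H,\quad p_0\in L^\infty(\Omega),\quad b\in L^2(0,T;W^*),\quad g\in L^q(Q)\text{ with }q>\tfrac52,
$$
and one of the following two hypotheses.

- **(H1)** $p_s\in L^\infty(Q)$, $p_s(0)\in L^\infty(\Omega)$, and $h:=\partial_tp_s-\Delta p_s\in L^q(Q)$.
- **(H2)** $p_s\in L^\ell(0,T;W^{1,\ell}(\Omega))$ for some $\ell>10$.

In (H1) the heat operator has the same weak Neumann meaning as in the equation for $p_f$. That is, $p_s\in L^2(0,T;X)$ and
$$
\langle\partial_tp_s,z\rangle+(\nabla p_s,\nabla z)=(h,z)\qquad\text{for all }z\in X. \tag{2}
$$
This convention is implicit in [1], where the proof of Proposition 5.2 integrates $\Delta(p_f-p_s)$ by parts with no boundary term. The appendix shows why it is needed.

**Theorem** (the Main Theorem of [1]). *For all such data there exist $v,p_f,S,s$ and $p=p_1+p_2$ with*
$$
\begin{gathered}
v\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad \partial_tv\in\big(L^2(0,T;W)\cap L^5(Q)^3\big)^*,\\
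p_f\in L^\infty(Q)\cap L^2(0,T;X),\qquad \partial_tp_f\in L^2(0,T;X^*),\\
p_1\in L^2(Q),\quad p_2\in L^{5/4}(0,T;W^{1,5/4}(\Omega)),\quad S\in L^2(Q)^{3\times3}_{\rm sym},\quad s\in L^2(\Sigma)^3,
\end{gathered}
$$
*such that, for a.e. $t$ and all $w\in W$ and $z\in X$,*
$$
\langle\partial_tv,w\rangle+(S,Dw)+(v\cdot\nabla v,w)+(s,w)_\partial=\langle b,w\rangle+(p_1,\operatorname{div}w)-(\nabla p_2,w), \tag{3}
$$
$$
\langle\partial_tp_f,z\rangle+(\nabla p_f,\nabla z)=(g,z)+((p_f-p_s)v,\nabla z). \tag{4}
$$
*The laws (1) hold almost everywhere, and $\|v(t)-v_0\|_2+\|p_f(t)-p_0\|_2\to0$ as $t\downarrow0$.*

The solution we construct also satisfies, for a.e. $t$, the energy inequality
$$
\tfrac12\|v(t)\|_2^2+\int_0^t\big[(S,Dv)+(s,v)_\partial\big]\le\tfrac12\|v_0\|_2^2+\int_0^t\langle b,v\rangle. \tag{5}
$$

### Previous results

Duvaut and Lions [9] treated Bingham flows through variational inequalities. Chupin and Mathé [8] studied a planar version of the present model. Three-dimensional existence proofs with a pointwise constitutive law have relied on $L^\infty$-truncation [15], Lipschitz truncation [5], or solenoidal Lipschitz truncation [4]. See [6] for Bingham fluids with threshold slip. Zhikov and Pastukhova [16, 17] developed a compensated compactness approach to generalized Navier–Stokes equations, based on the limit measure of the viscous energy densities.

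The proof in [1] has two levels of approximation. It first solves a regularized problem by a Galerkin limit and Minty's method. It then constructs and splits the approximate pressures, tests with truncations of $v^n-v$ at heights chosen by a pigeonhole argument, and applies Egorov's theorem and a separate convergence lemma.

The simplest later proof that I know is that of Abbatiello, Bulíček, Los, Málek and Souček [2]. It treats a more general law, shortens the convergence lemma, and shows that boundedness of $p_f$ is not needed for the limit passage. It keeps both approximation levels, the approximate pressures and the $L^\infty$-truncation. Both [1] and [2] mention solenoidal Lipschitz truncation as an alternative.

### What is new

We identify both laws in (1) using the elementary lemma of Section 3 and one subtraction. This has three consequences.

- There is one approximating sequence, and the convective term is not modified.
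- The proof needs no velocity truncation, Minty argument, compensated compactness, pointwise convergence of gradients or compactness of traces.
- The pressure and the bound on $p_f$ play no part in the limit passage. Each is obtained afterwards from a linear problem.

The ingredients have precedents. The scalar form (7) of the Bingham law is taken from [8] and [1], and we reprove it. A stress is identified by comparing an energy inequality with the tested equation in [3] and [7], in situations where the solution is an admissible space-time test function. Differentiating an integral inequality at a point of differentiability is familiar from nonlinear semigroup theory [10]. The contribution here is to make the comparison at a single time, where the three-dimensional obstruction is absent. No result of [1] or [2] is used.

## 2. Standard facts

We use the following classical results, together with basic properties of Bochner spaces [14, Ch. III].

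**(F1) Korn's inequality.** The form $a(u,w)=(Du,Dw)+(u,w)_\partial$ is an inner product on $V$ equivalent to that of $X^3$. The embeddings $V\subset H$ and $X\subset L^2(\Omega)$ are dense and compact.

**(F2) Sobolev's inequality and interpolation.** The space $E=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;X)$ embeds continuously in $L^{10/3}(Q)$ and in $L^{8/3}(0,T;L^4(\Omega))$.

**(F3) The Aubin–Lions lemma** [14, Ch. III]. A sequence bounded in $L^2(0,T;V)\cap W^{1,4/3}(0,T;V^*)$ is relatively compact in $L^2(0,T;H)$. The same holds with $X,L^2(\Omega)$ in place of $V,H$.

**(F4) The Neumann problem** [11, Ch. 2], [13]. Let $L^2_0$ be the space of $L^2(\Omega)$ functions of mean zero. There is a bounded linear map $N:L^2_0\to W^{2,2}(\Omega)$ with $\Delta Nf=f$ and $\nabla Nf\cdot\mathbf n=0$. There is a bounded linear map $R:L^{5/4}(\Omega)^3\to W^{1,5/4}(\Omega)$ with $(\nabla Rc,\nabla\varphi)=(c,\nabla\varphi)$ for all $\varphi\in W^{1,5}(\Omega)$.

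**(F5) Stampacchia's iteration lemma** [12, Ch. II, Lemma B.1]. Let $\mu:[k_0,\infty)\to[0,\infty)$ be nonincreasing. Suppose that $\mu(l)\le C(l-k)^{-\alpha}\mu(k)^\gamma$ for all $l>k\ge k_0$, with $\alpha>0$ and $\gamma>1$. Then $\mu(k)=0$ for some finite $k$.

For $u\in V$ and $y,z\in X$, integration by parts and the embedding $X\subset L^4(\Omega)$ give
$$
(u\cdot\nabla y,z)=-(yu,\nabla z). \tag{6}
$$
In particular $(u,\nabla y)=0$ and $(zu,\nabla z)=0$. Applied componentwise, (6) gives $(u\cdot\nabla u,w)=-(u\otimes u,\nabla w)$ for $w\in X^3$, and $(u\cdot\nabla u,u)=0$.

Finally, let $\kappa\ge0$, let $A,Z$ be vectors in a Euclidean space, and put $S=A+Z$. Then
$$
A=\frac{(|S|-\kappa)^+}{|S|}S\quad\Longleftrightarrow\quad |Z|\le\kappa\ \text{ and }\ Z\cdot A=\kappa|A|. \tag{7}
$$
To see this, assume the right-hand side. If $A=0$, then $|S|\le\kappa$. If $A\ne0$, equality in the Cauchy–Schwarz inequality gives $Z=\kappa A/|A|$, so $S=(|A|+\kappa)A/|A|$. In both cases the left-hand side follows. Conversely, the left-hand side says that either $A=0$ and $|Z|\le\kappa$, or $A$ is a positive multiple of $S$ and $Z=\kappa S/|S|$.

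## 3. Differentiating an energy inequality

**Lemma.** *Let $v:[0,T]\to V^*$ be absolutely continuous, with $v\in L^1(0,T;V)$. Let $\Phi\in L^1(0,T)$, and suppose that*
$$
\tfrac12\|v(t)\|_2^2-\tfrac12\|v(t_0)\|_2^2\le\int_{t_0}^t\Phi \tag{8}
$$
*for all $t_0<t$ in a set $G\subset[0,T]$ of full measure. Then $\langle\partial_tv(t),v(t)\rangle\le\Phi(t)$ for a.e. $t$.*

*Proof.* We may assume that $v(t)\in V$ for all $t\in G$. Almost every $t_0\in G$ is a Lebesgue point of $\Phi$, of $\partial_tv$ in $V^*$, and of $v$ in $V$. Fix such a $t_0<T$. Since
$$
\frac1\delta\int_{t_0}^{t_0+\delta}\|v(t)-v(t_0)\|_V\,dt\to0\qquad(\delta\downarrow0),
$$
there are $t_k\in G$ with $t_k>t_0$, $t_k\to t_0$ and $v(t_k)\to v(t_0)$ in $V$. Dividing (8) by $t_k-t_0$ gives
$$
\Big\langle\frac{v(t_k)-v(t_0)}{t_k-t_0},\ \frac{v(t_k)+v(t_0)}2\Big\rangle\le\frac1{t_k-t_0}\int_{t_0}^{t_k}\Phi .
$$
The first entry tends to $\partial_tv(t_0)$ in $V^*$, and the second tends to $v(t_0)$ in $V$. The right-hand side tends to $\Phi(t_0)$. ∎

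The time exponents of $v$ and $\partial_tv$ need not be conjugate. Accordingly, the lemma does not yield the energy equality: it does not detect energy lost on a null set of times. Such a loss does not affect (1), which is required only almost everywhere.

## 4. Proof of the theorem

Both (H1) and (H2) imply $p_s\in L^5(Q)$. In Steps 1–4, the only properties of $p_s,g,p_0$ that we use are $p_s\in L^5(Q)$, $g\in L^2(Q)$ and $p_0\in L^2(\Omega)$.

### Step 1. Galerkin approximation

By (F1) and the spectral theorem, $H$ has an orthonormal basis $(w_j)$ that is also an orthogonal basis of $(V,a)$. Likewise, $L^2(\Omega)$ has an orthonormal basis $(z_j)$ that is an orthogonal basis of $X$. Let $V_n$ and $X_n$ be the spans of the first $n$ elements. The $L^2$-projections onto them have norm at most one in $(V,a)$ and in $X$, respectively.

For a vector or matrix $\xi$, put $\sigma_n(\xi)=\xi/(|\xi|+1/n)$. Then
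$$
|\sigma_n(\xi)|\le1,\qquad \sigma_n(\xi)\cdot\xi\ge(|\xi|-1/n)^+ .
$$
We seek $v_n(t)\in V_n$ and $\pi_n(t)\in X_n$, starting from the projections of $v_0$ and $p_0$, such that
$$
(\partial_tv_n,w)+a(v_n,w)+(Z_n,Dw)+(\zeta_n,w)_\partial=\langle b,w\rangle+(v_n\otimes v_n,\nabla w), \tag{9}
$$
$$
(\partial_t\pi_n,z)+(\nabla\pi_n,\nabla z)=(g,z)+((\pi_n-p_s)v_n,\nabla z) \tag{10}
$$
for all $w\in V_n$ and $z\in X_n$. Here
$$
\tau_n=(p_s-\pi_n)^+,\qquad Z_n=\tau_n\sigma_n(Dv_n),\qquad \zeta_n=s_*\sigma_n(v_n).
$$
Carathéodory's theorem gives a local solution of this system of ordinary differential equations. Taking $w=v_n$ and $z=\pi_n$, and using (6), we get
$$
\tfrac12\tfrac d{dt}\|v_n\|_2^2+a(v_n,v_n)+(Z_n,Dv_n)+(\zeta_n,v_n)_\partial=\langle b,v_n\rangle, \tag{11}
$$
$$
\tfrac12\tfrac d{dt}\|\pi_n\|_2^2+\|\nabla\pi_n\|_2^2=(g,\pi_n)-(p_sv_n,\nabla\pi_n). \tag{12}
$$

The terms with $Z_n$ and $\zeta_n$ in (11) are nonnegative, so $v_n$ is bounded in $E^3$. Since $\frac15+\frac3{10}=\frac12$, (F2) shows that $p_sv_n$ is bounded in $L^2(Q)$. Then (12) and Gronwall's inequality bound $\pi_n$ in $E$. In particular, the solutions extend to $[0,T]$.

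It follows that $Z_n$ is bounded in $L^2(Q)$, while $|\zeta_n|\le s_*$. By (F2), $v_n\otimes v_n$ and $\pi_nv_n$ are bounded in $L^{4/3}(0,T;L^2(\Omega))$. Equations (9) and (10), with the bounds on the projections, now bound $\partial_tv_n$ in $L^{4/3}(0,T;V^*)$ and $\partial_t\pi_n$ in $L^{4/3}(0,T;X^*)$.

### Step 2. The limit equations and the initial data

Along a subsequence, $v_n,\pi_n,Z_n,\zeta_n$ converge weakly or weakly-$*$ in the spaces above. Call the limits $v,p_f,Z,\zeta$. By (F3),
$$
v_n\to v,\qquad\pi_n\to p_f,\qquad\tau_n\to\tau=(p_s-p_f)^+\qquad\text{strongly in }L^2(Q).
$$
We take the representatives of $v$ and $p_f$ that are absolutely continuous in $V^*$ and $X^*$. After a further extraction, $v_n(t)\to v(t)$ in $H$ for every $t$ in a set $G$ of full measure.

The products $v_n\otimes v_n$ and $(\pi_n-p_s)v_n$ converge in $L^1(Q)$ to $v\otimes v$ and $(p_f-p_s)v$. Being bounded in $L^{4/3}(0,T;L^2(\Omega))$, they also converge weakly there. We may therefore pass to the limit in (9) and (10) for each fixed $w_j$ and $z_j$. This gives (4) and
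$$
\langle\partial_tv,w\rangle+a(v,w)+(Z,Dw)+(\zeta,w)_\partial+(v\cdot\nabla v,w)=\langle b,w\rangle. \tag{13}
$$
The bases are countable, and for a.e. $t$ each term is continuous in $w\in V$ or $z\in X$. Hence **outside one null set of times, (13) holds for all $w\in V$**, and (4) holds for all $z\in X$.

The set of pairs $(\kappa,Y)$ of $L^2(Q)$ functions with $|Y|\le\kappa$ a.e. is closed and convex, hence weakly closed. The same is true on $\Sigma$. Therefore
$$
|Z|\le\tau\ \text{ a.e. in }Q,\qquad|\zeta|\le s_*\ \text{ a.e. on }\Sigma. \tag{14}
$$
Define $S=Dv+Z\in L^2(Q)^{3\times3}_{\rm sym}$ and $s=v+\zeta\in L^2(\Sigma)^3$.

Weak convergence in $W^{1,4/3}(0,T;V^*)$ and boundedness in $H$ imply $v_n(t)\rightharpoonup v(t)$ in $H$ for every $t$. Thus $v(0)=v_0$, and we may include $0$ in $G$. The function $v$ is continuous in $V^*$ and bounded in $H$, so it is weakly continuous in $H$. In the same way, $\pi_n(t)\rightharpoonup p_f(t)$ for every $t$, and $p_f$ is weakly continuous in $L^2(\Omega)$ with $p_f(0)=p_0$.

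Integrating (11) and (12) and letting $n\to\infty$ gives, for every $t$,
$$
\begin{aligned}
\|v(t)\|_2^2&\le\|v_0\|_2^2+C\|b\|_{L^2(0,t;W^*)},\\
\|p_f(t)\|_2^2&\le\|p_0\|_2^2+C\|g\|_{L^2((0,t)\times\Omega)}+C\|p_s\|_{L^5((0,t)\times\Omega)}.
\end{aligned}
$$
Together with weak continuity, these bounds show that both initial values are attained strongly in $L^2(\Omega)$.

### Step 3. Both constitutive laws

Put
$$
J(t)=\int_\Omega\tau|Dv|+\int_{\partial\Omega}s_*|v|,
$$
so that $J\in L^1(0,T)$. Let $t_0<t$ belong to $G$. Integrating (11) and using $\sigma_n(\xi)\cdot\xi\ge|\xi|-1/n$, we obtain
$$
\tfrac12\|v_n(t)\|_2^2+\int_{t_0}^t\Big[a(v_n,v_n)+\|\tau_nDv_n\|_1+s_*\|v_n\|_{L^1(\partial\Omega)}\Big]\le\tfrac12\|v_n(t_0)\|_2^2+\int_{t_0}^t\langle b,v_n\rangle+\frac Cn .
$$
Since $\tau_n\to\tau$ and $Dv_n\rightharpoonup Dv$ in $L^2(Q)$, we have $\tau_nDv_n\rightharpoonup\tau Dv$ in $L^1(Q)$. The traces of $v_n$ converge weakly in $L^2(\Sigma)$. Weak lower semicontinuity of norms gives
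$$
\tfrac12\|v(t)\|_2^2-\tfrac12\|v(t_0)\|_2^2\le\int_{t_0}^t\big[\langle b,v\rangle-a(v,v)-J\big]. \tag{15}
$$
By the Lemma, for a.e. $t$,
$$
\langle\partial_tv,v\rangle+a(v,v)+J\le\langle b,v\rangle .
$$
On the other hand, for a.e. $t$ we may take $w=v(t)\in V$ in (13). The convective term vanishes by (6), so
$$
\langle\partial_tv,v\rangle+a(v,v)+(Z,Dv)+(\zeta,v)_\partial=\langle b,v\rangle .
$$
Subtracting, we find that for a.e. $t$
$$
\int_\Omega\big(\tau|Dv|-Z:Dv\big)+\int_{\partial\Omega}\big(s_*|v|-\zeta\cdot v\big)\le0 .
$$
Both integrands are nonnegative by (14), so both vanish almost everywhere. By (14) and (7), **both laws in (1) hold**. Inequality (15) with $t_0=0$ now becomes (5).

### Step 4. The pressure

Define $F\in L^2(0,T;W^*)$ and $c$ by
$$
\langle F,w\rangle=\langle b,w\rangle-(S,Dw)-(s,w)_\partial,\qquad c=v\cdot\nabla v .
$$
Since $\frac3{10}+\frac12=\frac45$, we have $c\in L^{5/4}(Q)^3$. Using (F4) and the Riesz representation theorem, define $p_1(t)\in L^2_0$ and $p_2(t)$ by
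$$
(p_1,f)=-\langle F,\nabla Nf\rangle\quad\text{for all }f\in L^2_0,\qquad p_2=-Rc .
$$
These are bounded linear functions of $F(t)$ and $c(t)$. Hence $p_1\in L^2(Q)$ and $p_2\in L^{5/4}(0,T;W^{1,5/4}(\Omega))$.

For $w\in W$, put $\varphi=N\operatorname{div}w\in W^{2,2}(\Omega)\subset W^{1,5}(\Omega)$ and $Pw=w-\nabla\varphi$. The map $P:W\to V$ is bounded, and $(v,w)=(v,Pw)$. Thus $v\in W^{1,4/3}(0,T;W^*)$, and (13) gives
$$
\begin{aligned}
\langle\partial_tv,w\rangle=\langle\partial_tv,Pw\rangle&=\langle F,w-\nabla\varphi\rangle-(c,w-\nabla\varphi)\\
&=\langle F,w\rangle+(p_1,\operatorname{div}w)-(c,w)-(\nabla p_2,\nabla\varphi).
\end{aligned}
$$
The field $Pw\in V\subset L^5(\Omega)^3$ is orthogonal to smooth gradients and, by density, to $\nabla p_2$. So $(\nabla p_2,\nabla\varphi)=(\nabla p_2,w)$, which proves (3).

Equation (3) expresses $\partial_tv$ as the sum of an element of $L^2(0,T;W^*)$ and an element of $L^{5/4}(Q)^3$. This is the asserted regularity of $\partial_tv$.

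### Step 5. Boundedness of the pore pressure

We use the level-set argument of De Giorgi and Stampacchia. Set
$$
(u,f)=(p_f-p_s,\ g-h)\ \text{ under (H1)},\qquad (u,f)=(p_f,\ g+v\cdot\nabla p_s)\ \text{ under (H2)}.
$$
In both cases $f\in L^r(Q)$ for some $r>5/2$. Under (H2), this holds because $\frac3{10}+\frac1\ell<\frac25$. Under (H1), equation (2) implies $p_s\in C([0,T];L^2(\Omega))$. So in both cases $u\in E$, $u(0)\in L^\infty(\Omega)$, and $u(t)\to u(0)$ in $L^2(\Omega)$ as $t\downarrow0$. By (4) and (6), and by (2) in case (H1),
$$
\langle\partial_tu,z\rangle+(\nabla u,\nabla z)=(K,z)\quad\text{for all }z\in X,\qquad K:=f-v\cdot\nabla u\in L^{5/4}(Q). \tag{16}
$$

Fix $k\ge\|u(0)\|_\infty$ and $M>0$. Put $\beta(y)=\min\{(y-k)^+,M\}$ and $B(y)=\int_k^y\beta$. To test (16) with $\beta(u)$, we use the time averages $u^\delta(t)=\delta^{-1}\int_t^{t+\delta}u$. They belong to $W^{1,2}(0,T-\delta;X)$ and satisfy (16) with right-hand side $K^\delta$. Test with $\beta(u^\delta)$. Since $\beta'\in\{0,1\}$ almost everywhere,
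$$
\int_\Omega B(u^\delta(t))+\int_0^t\|\nabla\beta(u^\delta)\|_2^2=\int_\Omega B(u^\delta(0))+\int_0^t(K^\delta,\beta(u^\delta)).
$$
Let $\delta\downarrow0$. The function $B$ is Lipschitz, and $B(u(0))=0$. On $(0,t)\times\Omega$ we have $K^\delta\to K$ in $L^1$, while $\beta(u^\delta)\to\beta(u)$ in $L^2$ with values in $[0,M]$. By lower semicontinuity, for a.e. $t$,
$$
\int_\Omega B(u(t))+\int_0^t\|\nabla\beta(u)\|_2^2\le\int_0^t(K,\beta(u))=\int_0^t(f,\beta(u)).
$$
The last equality holds because $(v\cdot\nabla u,\beta(u))=(v,\nabla B(u))=0$.

Write $u_k=(u-k)^+$ and $\mu(k)=|\{(t,x)\in Q:u>k\}|$. Letting $M\to\infty$, and using (F2) and Hölder's inequality, we get
$$
\|u_k\|_{L^{10/3}(Q)}^2\le C\|u_k\|_E^2\le C\int_Q|f|u_k\le C\|f\|_{L^r(Q)}\|u_k\|_{L^{10/3}(Q)}\,\mu(k)^{\frac7{10}-\frac1r}.
$$
Consequently, for $l>k$,
$$
(l-k)\,\mu(l)^{3/10}\le\|u_k\|_{L^{10/3}(Q)}\le C\mu(k)^{\frac7{10}-\frac1r}.
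$$
Since $r>5/2$, we have $\frac7{10}-\frac1r>\frac3{10}$. By (F5), $u$ is bounded above. The same argument applies to $-u$, so $p_f\in L^\infty(Q)$ under either hypothesis.

Finally, $(p_f-p_s)v\in L^2(Q)^3$, so (4) gives $\partial_tp_f\in L^2(0,T;X^*)$. The theorem is proved. ∎

**Remark.** Only Step 4 needs the $C^{1,1}$ boundary. If that step is omitted, the same proof gives the pressure-free formulation, with test functions in $V$ and $\partial_tv\in L^{4/3}(0,T;V^*)$, on every bounded Lipschitz domain. It also gives that formulation for the no-slip condition: take $V=\{w\in W^{1,2}_0(\Omega)^3:\operatorname{div}w=0\}$ and delete the boundary terms.

## Appendix. The meaning of (H1)

This appendix is not used in the proof. Suppose that $\partial_tp_s-\Delta p_s\in L^q(Q)$ were required only in the sense of distributions inside $Q$. Steps 1–4 would still prove every assertion of the theorem except $p_f\in L^\infty(Q)$ and $\partial_tp_f\in L^2(0,T;X^*)$. These would be replaced by $p_f\in E$ and $\partial_tp_f\in L^{4/3}(0,T;X^*)$.

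Under that reading, boundedness of $p_f$ can fail for solutions satisfying the energy inequality. Limits of the approximations in [1] satisfy this inequality, as ours do.

**Proposition.** *There are a smooth bounded domain $\Omega$, a time-independent harmonic function $p_s\in L^\infty(\Omega)\cap X$, and data $T=1$, $v_0\in H$, $p_0=0$, $b\in L^2(0,1;W^*)$, $g\in L^\infty(Q)$, for which no solution has all the properties in the theorem together with (5).*

*Proof.* Let $B_r$ be the ball of radius $r$ about the origin, and put $B_r^+=B_r\cap\{x_3>0\}$. Choose $\Omega\subset\{x_3>0\}$ with $\Omega\cap B_3=B_3^+$. The function
$$
p_s(x)=\frac{x_1}{|x|+x_3}
$$
is bounded, harmonic and homogeneous of degree zero, and it belongs to $X$.

*Construction of the flow.* Let $\Gamma(x)=(4\pi)^{-3/2}e^{-|x|^2/4}$. Since $\nabla\Gamma$ is radial and $x\cdot\nabla p_s=0$, the field $\nabla\Gamma\times\nabla p_s$ does not vanish identically in $B_1^+$. Choose $0\le\chi\in C_c^\infty(B_1^+)$ so that $U=\operatorname{curl}(\chi\,\nabla\Gamma\times\nabla p_s)$ satisfies
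$$
\int\Gamma\,U\cdot\nabla p_s=\int\chi\,|\nabla\Gamma\times\nabla p_s|^2>0 .
$$
Let $\psi\in C_c^\infty(B_1)$ be the extension of $U\cdot\nabla p_s$ that is even in $x_3$. Then $m(\lambda)=(e^{\lambda\Delta}\psi)(0)$ is smooth on $[0,1]$, and $m(1)>0$. Put
$$
\rho=\sqrt{1-t},\qquad L=\log\frac1{1-t},\qquad v=\varepsilon\rho^{-1}U(x/\rho).
$$
Then $v\cdot\nabla p_s=\varepsilon\rho^{-2}\psi(x/\rho)$ in $\Omega$.

Let $\theta$ be given by Duhamel's formula for $(\partial_t-\Delta)\theta=\rho^{-2}\psi(x/\rho)$ in $\mathbb R^3$, with $\theta(0)=0$. It is even in $x_3$ and satisfies $|\theta|\le CL$ and $|\nabla\theta|\le C/\rho$. The substitution $\lambda=(t-t')/(1-t')$ gives
$$
\theta(t,0)=\int_0^tm\Big(\frac{t-t'}{1-t'}\Big)\frac{dt'}{1-t'}=\int_0^t\frac{m(\lambda)}{1-\lambda}\,d\lambda=m(1)L+O(1).
$$
The source is integrable and supported in $B_1$, so $\theta$ and $\nabla\theta$ are bounded for $|x|\ge2$. Take a radial $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$, and set
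$$
g=-\varepsilon(2\nabla\eta\cdot\nabla\theta+\theta\Delta\eta)\in L^\infty(Q).
$$

Let $p_f$ be the classical solution, for $t<1$, of the pore pressure equation with this $v$ and $g$ and with zero initial and Neumann data. The difference $d=p_f-\varepsilon\eta\theta$ also has zero initial and Neumann data, and
$$
|(\partial_t+v\cdot\nabla-\Delta)d|=\varepsilon|v\cdot\nabla\theta|\le\frac{C\varepsilon^2}{1-t}.
$$
The maximum principle gives $|d|\le C\varepsilon^2L$, with $C$ independent of $\varepsilon$. Fix $0<\varepsilon<m(1)/C$. Then $p_f(t,0)\to\infty$ as $t\uparrow1$. Since $p_f$ is continuous on $[0,1)\times\overline\Omega$, it does not belong to $L^\infty(Q)$.

However, $|p_f|\le CL$, so $\tau=(p_s-p_f)^+\in L^2(Q)$. Put $S=Dv+\tau Dv/|Dv|$ where $Dv\neq0$, and $S=0$ elsewhere. Define
$$
v_0=\varepsilon U,\qquad\langle b,w\rangle=(\partial_tv+v\cdot\nabla v,w)+(S,Dw).
$$
By scaling, $\|\partial_tv\|_{6/5}+\|v\cdot\nabla v\|_{6/5}+\|Dv\|_2\le C(1-t)^{-1/4}$. Hence $b\in L^2(0,1;W^*)$.

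*Uniqueness.* Suppose that a solution $(\tilde v,\tilde p_f,\tilde S,\tilde s,\tilde p)$ with these data has all the properties in the theorem and satisfies (5). Put $e=\tilde v-v$ and $y=\tilde p_f-p_f$. Work on $[0,T']$ with $T'<1$. There $v$ is smooth and vanishes near $\partial\Omega$, and $p_f$ is bounded.

Add (5) to the energy equality for $v$. Subtract the equation for $\tilde v$ tested with $v$, and the equation for $v$ tested with $\tilde v$. Since $\tilde s\cdot\tilde v\ge0$, we obtain for a.e. $t$
$$
\tfrac12\|e(t)\|_2^2+\int_0^t(\tilde S-S,De)\le-\int_0^t(e\cdot\nabla v,e).
$$
With $\tilde\tau=(p_s-\tilde p_f)^+$, the equivalence (7) gives
$$
(\tilde S-S):De\ge|De|^2+(\tilde\tau-\tau)(|D\tilde v|-|Dv|)\ge|De|^2-|y||De|\ge-\tfrac14y^2 .
$$
Testing the difference of the two equations (4) with $y$ gives
$$
\tfrac12\tfrac d{dt}\|y\|_2^2+\|\nabla y\|_2^2=((p_f-p_s)e,\nabla y)\le C\|e\|_2^2+\|\nabla y\|_2^2 .
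$$
Gronwall's inequality yields $e=0$ and $y=0$ on $[0,T']$. As $T'<1$ is arbitrary, $\tilde p_f=p_f\notin L^\infty(Q)$, a contradiction. ∎
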